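\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
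\newcommand{\bP}{\mathbf{P}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\lr}{\rightarrow}
\newcommand{\ses}[3]{0\lr{#1}\lr{#2}\lr{#3}\lr 0}

\begin{document}

\title[Rational curves in prime Fano threefolds]{Hilbert schemes of rational curves in prime Fano threefolds of genus at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth prime Fano threefold of genus $g\geq 7$. For $d\geq 2$, we show that the Hilbert scheme $\mathbf{H}_d(X)$ of curves with Hilbert polynomial $dm+1$ is irreducible exactly when $d\leq\lceil g/2\rceil$, and we identify it throughout this range. It is smooth below the top degree. In the top degree it is a blow-up of a classical moduli space, and it is smooth if and only if the Hilbert scheme of lines is. The proof combines residuation in elliptic curves with Kuznetsov's semiorthogonal decompositions.
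\end{abstract}

\maketitle

\section{Introduction and results}
All schemes are defined over $\CC$.

\subsection{Related works and the result}
A smooth Fano threefold $X$ is \emph{prime} if $\Pic(X)$ is generated by $H=-K_X$. Its genus $g$ is defined by $H^3=2g-2$. Rational curves of small degree govern much of the geometry of these threefolds. Lines and conics lead to their classification \cite{IP99} and to their automorphism groups \cite{KPS18}, while conics and twisted cubics enter the rationality criteria over non-closed fields \cite{KP23}. For such applications one needs to know the whole Hilbert scheme, on every smooth member of the family.

Write $\bH_d=\bH_d(X)$ for the Hilbert scheme of all subschemes $C\subset X$ with $\chi(\cO_C(m))=dm+1$. We assume $g\geq7$, so that $g\in\{7,8,9,10,12\}$. The surfaces $\bH_2$ are listed in \cite[Theorem 1.1.1]{KPS18}. The threefolds $\bH_3$ were determined in \cite{IM07,BF14} for $g=7$, in \cite{IR07,KP23} for $g=9$, in \cite{KP23} for $g=10$, and in \cite{KS04} for $g=12$. Less is known for $d\geq 4$. On general threefolds there are irreducibility results for families of irreducible rational curves \cite{IM07,LT21}, but these do not describe the Hilbert scheme. In genus $12$, Chung, Kim and Kim proved that $\bH_4$ is smooth for the Mukai--Umemura threefold \cite{CKK24}. The work closest to ours is that of Chung and Lee \cite{CL26}. For a general threefold of genus $12$ and $d\leq6$, they describe the connected component of $\bH_d$ containing the smooth rational curves.

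We determine, for every $X$ of genus $g\geq 7$, which of the schemes $\bH_d$ with $d\geq 2$ are irreducible, and we describe all of those. Kuznetsov attaches to $X$ a smooth curve $\Gamma$ of genus $7$, $3$, $2$ when $g=7$, $9$, $10$ respectively, and a smooth cubic threefold $Y$ when $g=8$ (Proposition~\ref{sod}).

\begin{theorem}\label{main}
Let $X$ be a smooth prime Fano threefold of genus $g\geq7$, and let $n=\lceil g/2\rceil$.
\begin{enumerate}
\item For $d\geq2$, the scheme $\bH_d$ is irreducible if and only if $d\leq n$.
\item For $2\leq d<n$, the scheme $\bH_d$ is the smooth variety given in Table~\ref{table}.
\item The scheme $\bH_n$ is the blow-up of the smooth projective variety $\bN$ in Table~\ref{table} along a subscheme isomorphic to $\bH_1$ if $g$ is even, and to $\bH_1\times\Gamma$ if $g$ is odd. It is normal, and it is smooth if and only if $\bH_1$ is smooth.
\end{enumerate}
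\end{theorem}

\begin{table}[h]
\centering
\caption{The Hilbert schemes $\bH_d$ for $d<n$ and the variety $\bN$}
\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c||c|c|c|c||c|}
\hline
$g$&$n$&$\bH_2$&$\bH_3$&$\bH_4$&$\bH_5$&$\bN$\\ \hline
$7$&$4$&$\Sym^2\Gamma$&$\Sym^3\Gamma$&&&$\Sym^4\Gamma$\\
$8$&$4$&$F(Y)$&$\PP^1/F(Y)$&&&$\widetilde\Theta$\\
$9$&$5$&$\PP^1/\Gamma$&$J(\Gamma)$&$\Quot^2_\Gamma(\cV)$&&$\PP^2/J(\Gamma)$\\
$10$&$5$&$J(\Gamma)$&$\PP^2/\Gamma$&$\PP^2/J(\Gamma)$&&$\mathrm{U}_\Gamma(2,1)$\\
$12$&$6$&$\PP^2$&$\PP^3$&$\Gr(2,4)$&$\PP^3/\PP^2$&$\bK$\\ \hline
\end{tabular}
\end{table}

The notation in the table is as follows.
\begin{itemize}
\item $\PP^k/T$ is a $\PP^k$-bundle over $T$, and $J(\Gamma)$ is the Jacobian of $\Gamma$.
\item $F(Y)$ is the surface of lines on $Y$, and $\widetilde\Theta$ is the theta divisor of the intermediate Jacobian of $Y$, blown up at its singular point.
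\item $\Quot^2_\Gamma(\cV)$ parametrizes the quotients of length two of a rank two bundle $\cV$ on $\Gamma$.
\item $\mathrm{U}_\Gamma(2,1)$ is the moduli space of stable bundles of rank two and degree one.
\item $\bK$ is the moduli space of stable representations of dimension $(2,3)$ of the Kronecker quiver with three arrows.
\end{itemize}

To our knowledge, the descriptions with $d\geq4$ and $g\leq 10$ are new even for general $X$. In genus $12$ and degrees $4,5,6$, we claim only the extension of \cite{CL26} to every smooth $X$ and to the whole Hilbert scheme. Special threefolds do behave differently: $\bH_6$ is singular in codimension two for the Mukai--Umemura threefold (Example~\ref{MU}).

The starting point is that $X$ contains no curve with $\rH^1(\cO_C)\neq0$ of degree at most $n$ (Proposition~\ref{noell}), whereas sections of rank two bundles vanish on curves of degree $n+1$ and genus one. Inside these, curves of degree $n$ are residual to lines. This kind of residuation was used for quartics in the quintic del Pezzo threefold by Fanelli--Gruson--Perrin \cite{FGP19} and, in families, by Chung--Kim--Kim \cite{CKK25}. In our case it produces a divisor of $\bH_n$. We contract this divisor by projecting ideal sheaves to the nontrivial component of the derived category (Propositions~\ref{evenmain} and~\ref{oddmain}). In odd genus, this projection and the bundle $\cV$ were studied by Brambilla and Faenzi \cite{BF13,BF14}; for related constructions in even genus, see \cite{JLZ22}. The vanishing statements that we need hold for all curves, including the non-reduced ones, because they follow from Mukai's inequality on a K3 section.

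\subsection{Stream of the paper}
Section~\ref{sec:pre} collects the results on vector bundles and derived categories that we use. Section~\ref{sec:ell} treats curves of genus zero and one and sets up the residuation. Sections~\ref{sec:even} and~\ref{sec:odd} identify the Hilbert schemes in even and odd genus. Section~\ref{sec:sm} determines the singularities of $\bH_n$ and proves reducibility for $d>n$, which completes the proof of Theorem~\ref{main}.

\section{Vector bundles on prime Fano threefolds}\label{sec:pre}
In this section, we recall the known results on $X$ and prove two elementary lemmas. We put
\[
n=\lceil g/2\rceil\geq4,\qquad s=\lfloor g/2\rfloor .
\]
A \emph{curve} is a closed subscheme of dimension one. It is \emph{CM} if it has no embedded or isolated points. First Chern classes are written as integers, and stability of sheaves means slope stability.

\subsection{Lines, conics and bundles of rank two}

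\begin{proposition}[{\cite[Section 4.2]{IP99}, \cite[Section 2.3]{BF11}, \cite[Theorem 1.1.1]{KPS18}}]\label{lines}
The scheme $\bH_1$ is non-empty of pure dimension one. Each line has normal bundle $\cO\oplus\cO(-1)$ or $\cO(1)\oplus\cO(-2)$, and meets only finitely many other lines. The scheme $\bH_2$ is the smooth irreducible surface in Table~\ref{table}, and a general conic is smooth with trivial normal bundle.
\end{proposition}

In particular, a general conic is disjoint from a given curve. Also, a line supports at most one conic, so only finitely many conics share a component with a given curve.

\begin{proposition}[{\cite[Theorem 3.2 and its proof]{BF11}}]\label{ranktwo}
Let $\bB$ be the moduli space of stable sheaves of rank two on $X$ with $c_1=1$, $c_2=n+1$ and $c_3=0$. It is a reduced point if $g$ is even, a smooth curve of genus $7$ without a $g^1_4$ if $g=7$, and a smooth plane quartic if $g=9$. It is a fine moduli space. Its members are globally generated bundles with $h^0=s+2$, and their twists have no intermediate cohomology.
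\end{proposition}

We denote these bundles by $E_y^*$, $y\in\bB$, and omit $y$ when $g$ is even. Thus $E_y\cong E_y^*(-1)$, $\rH^\bullet(E_y)=0$ and $\rH^{>0}(E_y^*)=0$.

\subsection{Semiorthogonal decompositions}
The next results are due to Kuznetsov. They rest on Mukai's description of $X$, for which see \cite{BKM25}. We state them after a twist and a mutation.

\begin{proposition}[{\cite{Kuz04,Kuz09}, \cite[Section 5]{Kuz22}}]\label{sod}
\leavevmode
\begin{enumerate}
\item If $g$ is even, then $E$ is exceptional and $\Db(X)=\langle E,\cA,\cO_X\rangle$. The category $\cA$ is equivalent to the Kuznetsov component of a smooth cubic threefold $Y$ if $g=8$, to $\Db(\Gamma)$ for a smooth curve $\Gamma$ of genus two if $g=10$, and to the derived category of the Kronecker quiver with three arrows if $g=12$.
\item If $g$ is odd, put $\Gamma=\bB$. Put $c=2$ if $g=7$ and $c=1$ if $g=9$, and let $r=2c+1$. There is an exceptional bundle $U$ of rank $r$ with $c_1(U)=-c$ and an exact sequence $\ses{U}{\cO_X^{\oplus 2r}}{U^*}$. The Fourier--Mukai functor $\Phi:\Db(\Gamma)\lr\Db(X)$ with $\Phi(\cO_y)=E_y$ is fully faithful, and
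\[
\Db(X)=\langle U',\Phi(\Db(\Gamma)),\cO_X\rangle,\qquad U'=U^*(-1).
\]
\end{enumerate}
\end{proposition}

These equivalences and the projection functors are of Fourier--Mukai type. They therefore apply to families and commute with base change \cite{Kuz11}, which we use without further comment.

\subsection{Restriction to a K3 surface}
Throughout, $S\in|H|$ is a very general hyperplane section. It is a K3 surface with $\Pic(S)=\ZZ H$ by Moishezon's theorem (see \cite[Section 2.3]{BF11}). The Mukai vector of a sheaf $G$ on $S$ is $v(G)=(\rk G,c_1(G),\chi(G)-\rk G)$. If $G$ is stable and $v(G)=(v_0,v_1,v_2)$, then Mukai's inequality \cite{Muk87} reads
\begin{equation}\label{mukai}
\chi(G,G)=2v_0v_2-(2g-2)v_1^2\leq2 .
\end{equation}
For a sheaf or a complex $G$ on $X$ or $S$, put
\[
\delta(G)=\rk G+2c_1(G).
\]
This function is additive. For a sheaf of positive rank it has the sign of $\mu(G)+\frac12$. Hence a torsion-free sheaf with $\delta=1$ is stable if and only if all its subsheaves of smaller rank have $\delta\leq0$.

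\begin{lemma}\label{delta}
On $X$ or on $S$, let $E$ be a stable bundle of rank two with $c_1(E)=-1$.
\begin{enumerate}
\item Let $\ses{E^{\oplus m}}{F}{I}$ be exact, where $I$ is the ideal of a subscheme of codimension at least two. If $\Hom(F,E)=0$, then $F$ is stable.
\item Let $F$ be stable of rank $2m+1$ with $\delta(F)=1$, and let $W\subset\Hom(E,F)$ be a subspace of dimension $m$. Then $E\otimes W\lr F$ is injective, and its cokernel is the ideal of a subscheme of codimension at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $F$ has a stable torsion-free quotient $T$ with $\delta(T)\leq0$. It is not a quotient of $I$, so there is a non-zero map $E\lr T$. By stability this map is injective and an isomorphism in codimension one. Since $E$ is reflexive, it is an isomorphism. This contradicts $\Hom(F,E)=0$.

(2) The case $m=0$ is clear. Let $m\geq1$ and $0\neq w\in W$. A torsion-free quotient of $E$ of rank one has $\delta\geq1$ and cannot lie in $F$, so $w$ is injective. The saturation of $w(E)$ has $\delta\leq0$, so it agrees with $w(E)$ in codimension one, and hence everywhere. Thus $F'=F/w(E)$ is torsion-free with $\delta=1$. Taking preimages of subsheaves shows that $F'$ is stable. Since $E$ is simple, $W/\CC w$ embeds in $\Hom(E,F')$, and we conclude by induction.
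\end{proof}

\subsection{Two criteria for an isomorphism}
The scheme $\bH_d$ is also the moduli space of the sheaves $I_C$ (\cite[Appendix B]{KPS18}).

\begin{lemma}\label{crit}
\leavevmode
\begin{enumerate}
\item Every component of $\bH_d$ has dimension at least $d$. If $\dim\bH_d=d$, then $\bH_d$ is a local complete intersection.
\item Let $f:\bH^\circ\lr T$ be a proper morphism from a non-empty open subscheme of $\bH_d$ to an integral variety of dimension $d$. Suppose that the universal ideal sheaf is, up to a line bundle on $\bH^\circ$, the derived pull-back of a complex on $X\times T$. Then $f$ is an isomorphism.
\item If $P\lr T_1$ and $P\lr T_2$ are projective bundles with the same fibers, then $T_1\cong T_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\hom(I_C,I_C)=1$, $\ext^3(I_C,I_C)=\hom(I_C,I_C(-1))=0$ and $\chi(I_C,I_C)=1-d$. So $\ext^1(I_C,I_C)-\ext^2(I_C,I_C)=d$, and the claim follows from \cite[Proposition 2.A.11]{HL10}.

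(2) The hypothesis makes $f$ a proper monomorphism, that is, a closed immersion. It is surjective by (1), and $T$ is reduced.

(3) Both $T_i$ are the same topological quotient of $P$, endowed with the direct image of $\cO_P$.
\end{proof}

\section{Rational and elliptic curves of low degree in $X$}\label{sec:ell}
In this section, we show that curves of positive genus first appear in degree $n+1$, and we use them to link rational curves of complementary degrees.

\subsection{Curves of degree at most $n$}
The following proof is the argument of \cite[Lemma 3.1]{BF14}, applied to a sheaf given by the Serre construction.

\begin{proposition}\label{noell}
Every curve $C\subset X$ of degree at most $n$ has $\rH^1(\cO_C)=0$. Consequently, if $d\leq n$ and $[C]\in\bH_d$, then $C$ is CM, $\rH^0(\cO_C)=\CC$ and $\rH^\bullet(I_C)=0$.
\end{proposition}
\begin{proof}
Passing to the maximal CM subcurve does not change $\rH^1$. So let $C$ be a CM curve of least degree $d$ with $\rH^1(\cO_C)\neq0$, and take $0\neq\xi\in\rH^0(\omega_C)$. The annihilator of $\xi$ defines a CM subcurve $C'$ with $\xi\in\rH^0(\omega_{C'})$. By minimality $C'=C$, so $\xi$ generates $\omega_C$ outside a finite set. Since $\rH^0(\omega_C)=\Ext^1(I_C,\cO_X(-1))$, we obtain an extension
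\[
\ses{\cO_X(-1)}{G}{I_C}
\]
in which $G$ is locally free outside a finite set. Then $G|_S$ is a bundle of rank two with $c_1=-1$, and is an extension of $I_{C\cap S}$ by $\cO_S(-1)$. It has no sections, so it is stable. Its Mukai vector is $(2,-1,g+1-d)$, and \eqref{mukai} gives $d\geq g/2+1>n$.

If $[C]\in\bH_d$ with $d\leq n$, it follows that $h^0(\cO_C)=1$. This excludes embedded and isolated points.
\end{proof}

\subsection{Residual curves}
By stability, a non-zero section $\sigma\in\rH^0(E_y^*)$ vanishes on a curve $D_\sigma$. This curve is a local complete intersection of degree $n+1$ with $\omega_{D_\sigma}\cong\cO_{D_\sigma}$ and $\chi(\cO_{D_\sigma})=0$. A rank two bundle of positive degree on a curve cannot be generated by two sections. Therefore
\begin{equation}\label{three}
\rH^0(E_y^*)\lr\rH^0(E_y^*|_R)\ \text{ has rank at least $3$ for every integral curve }R\subset X.
\end{equation}

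Let $[C]\in\bH_d$ with $d\leq n$. Global generation and Proposition~\ref{noell} give $\rH^1(E_y^*|_C)=0$. So $\mathrm{R}\Hom(E_y,I_C)$ is computed by the restriction map
\begin{equation}\label{rho}
\rho:\rH^0(E_y^*)=\CC^{s+2}\lr\rH^0(E_y^*|_C)=\CC^{d+2},
\end{equation}
and these maps form a map of vector bundles on $\bH_d\times\bB$. Let $\bP_d\lr\bH_d\times\bB$ be the scheme of lines in its kernel. It represents the triples $(C,y,\CC\sigma)$ with $C\subset D_\sigma$.

\begin{proposition}\label{link}
For $1\leq d\leq n$ there is an isomorphism $\bP_d\cong\bP_{n+1-d}$ over $\bB$. In particular, $\bP_n$ is a $\PP^{s-2}$-bundle over $\bH_1\times\bB$, and $\dim\bP_n=n-1$.
\end{proposition}
\begin{proof}
Let $C\subset D=D_\sigma$. Since $C$ is CM and $D$ is Gorenstein, the ideal $(I_D:I_C)$ defines a CM curve $C'$ with $(I_D:I_{C'})=I_C$, and there is an exact sequence
\[
\ses{\omega_C}{\cO_D}{\cO_{C'}}
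\]
by \cite{PS74}. Hence $[C']\in\bH_{n+1-d}$. We have $\cE xt^i_{\cO_D}(\cO_C,\cO_D)=0$ for $i>0$, so the residual of a flat family is flat and commutes with base change (cf.~\cite[Section 2]{Kle89}). Thus residuation defines mutually inverse morphisms between $\bP_d$ and $\bP_{n+1-d}$.

For $d=1$, the map $\rho$ is surjective by \eqref{three}, so its kernel is a vector bundle of rank $s-1$. Finally, $\dim\bB=n-s$.
\end{proof}

\subsection{Existence of curves}

\begin{lemma}\label{exist}
For every $d\geq1$, the scheme $\bH_d$ contains a CM curve.
\end{lemma}
\begin{proof}
The conics parametrized by a curve in $\bH_2$ sweep out a surface in $X$, which is ample. Hence, for a curve $C\subset X$, the closed set of conics meeting $C$ intersects every curve of the projective surface $\bH_2$. This set is therefore infinite, and the union of its members contains a surface.

If $[C_i]\in\bH_{d_i}$, $i=1,2$, have no common component and $d_1+d_2\leq n$, then $C_1\cap C_2$ has length at most one by Proposition~\ref{noell}. Starting from a line or a conic and attaching conics, we obtain the lemma for $d\leq n$.

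For $d=n+1$, take $[C]\in\bH_{n-3}$. Choose a smooth conic $Q'$ disjoint from $C$ and from all conics that share a component with $C$. Some conic $Q$ meets both $C$ and $Q'$, and it has no component in common with either. Both intersections have length one, so $[C\cup Q\cup Q']\in\bH_{n+1}$.

For $d>n+1$, take a CM curve $[R]\in\bH_{d-n-1}$ by induction. A general $D_\sigma$ is disjoint from $R$, and $[R\cup D_\sigma]\in\bH_d$.
\end{proof}

\section{Geometry of the Hilbert schemes in even genus}\label{sec:even}
In this section $g=2n$, so that $s=n$. We first control the map $\rho$, and then realize $\bH_d$ as a relative Grassmannian over a moduli space of objects of $\cA$.

\subsection{Restriction of the bundle $E$ to curves}
The bundle $E_S=E|_S$ has no sections, so it is stable. We have $v(E_S)=(2,-1,n)$, $\chi(E_S,E_S)=2$ and $\rH^\bullet(E_S^*)=\rH^\bullet(E^*)$. The next lemma is an instance of Brill--Noether theory on K3 surfaces (cf.~\cite{Yos99}).

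\begin{lemma}\label{bn}
Let $Z\subset S$ have length $\ell$, and put $h^i=h^i(E_S^*\otimes I_Z)$. Then $h^0-h^1=n+2-2\ell$ and $h^0h^1\leq\ell$.
\end{lemma}
\begin{proof}
The equality follows from the structure sequence of $Z$. By Serre duality $\ext^1(I_Z,E_S)=h^1$. The universal extension $G$ of $I_Z$ by $E_S^{\oplus h^1}$ is stable by Lemma~\ref{delta}. So \eqref{mukai} gives
\[
2\geq\chi(G,G)=(2-2\ell)+2h^1(h^0-h^1)+2(h^1)^2=2-2\ell+2h^0h^1.\qedhere
\]
\end{proof}

\begin{lemma}\label{vaneven}
Let $[C]\in\bH_d$ with $2\leq d\leq n$. Then $\rH^0(E|_C)=0$. The map $\rho$ is surjective if $d<n$, and has corank at most one if $d=n$.
\end{lemma}
\begin{proof}
Let $Z\subset C\cap S$ have length two. Lemma~\ref{bn} gives $h^1(h^1+n-2)\leq2$, so $h^1=0$ and $\rH^0(E^*)\lr\rH^0(E^*|_Z)$ is onto. A non-zero map $E^*|_C\lr\cO_C$ sends the global sections of $E^*$ to constants, not all zero, so it is surjective. The induced map $\rH^0(E^*)\lr\rH^0(\cO_Z)$ is then both surjective and of rank one, which is absurd. Hence $\rH^0(E|_C)=0$.

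Let $j$ be the corank of $\rho$, and take $Z=C\cap S$. Then $h^0\geq n-d+j$, so $h^1\geq d-2+j$ and
\[
(n-d+j)(d-2+j)\leq d .
\]
Since $n\geq4$, this fails if $d<n$ and $j\geq1$. It also fails if $d=n$ and $j\geq2$.
\end{proof}

\begin{proposition}\label{penult}
The scheme $\bH_{n-1}$ is a $\PP^{n-3}$-bundle over $\bH_2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{vaneven}, $\bP_d$ is a $\PP^{n-d-1}$-bundle over $\bH_d$ for $2\leq d<n$. Hence $\bH_{n-1}\cong\bP_{n-1}\cong\bP_2$ by Proposition~\ref{link}.
\end{proof}

\subsection{Construction of a morphism to a moduli space}
Let $[C]\in\bH_d$ with $2\leq d\leq n$. Since $\rH^\bullet(E)=0$, Serre duality gives $\Ext^i(I_C,E)\cong\rH^{2-i}(E|_C)^*$. By Lemma~\ref{vaneven}, this group has dimension $d-2$ for $i=1$ and vanishes otherwise. Form the universal extension
\begin{equation}\label{FC}
\ses{E^{\oplus(d-2)}}{F_C}{I_C}.
\end{equation}
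Then $\Ext^\bullet(F_C,E)=0=\rH^\bullet(F_C)$, so $F_C\in\cA$. The sheaf $F_C$ is stable by Lemma~\ref{delta}, hence simple. Its numerical class is primitive because $\delta(F_C)=1$, and
\begin{equation}\label{chiF}
\chi(F_C,F_C)=\chi(F_C,I_C)=1-d+(d-2)(n-d).
\end{equation}

\begin{lemma}\label{hered}
Let $g=10$ or $12$. For a suitable choice of the equivalence in Proposition~\ref{sod}, each $F_C$ with $[C]\in\bH_n$ corresponds, up to shift, to a point of $\mathrm{U}_\Gamma(2,1)$ or $\bK$ respectively. If $g=12$ and $d\in\{3,4\}$, then $F_C$ is exceptional and independent of $[C]\in\bH_d$.
\end{lemma}
\begin{proof}
Here $\cA$ is the derived category of a hereditary category. So $F_C$ corresponds to a shift of a sheaf or a representation $R$ with $\Hom(R,R)=\CC$. We note that there is no exact sequence
\begin{equation}\label{nosub}
\ses{A}{R}{A'}\quad\text{with }A,A'\neq0\text{ and }\chi(A',A)\geq0.
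\end{equation}
Indeed, such a sequence cannot split. So $\Ext^1(A',A)\neq0$, hence $\Hom(A',A)\neq0$, and $R$ has a non-zero nilpotent endomorphism.

Let $g=10$ and $d=5$. By \eqref{chiF}, $R$ is a bundle of rank two. Its degree is odd by primitivity, and after a twist we may assume that it is $1$. A destabilizing line subbundle would give \eqref{nosub}, so $R$ is stable.

Let $g=12$, and let $a$ and $b$ be the dimensions of $R$ at the source and at the sink. Then $\chi(R,R)=a^2+b^2-3ab$. For $d=3,4$ this equals $1$. So $R$ is exceptional, has an open orbit, and is determined by $(a,b)$.

For $d=6$ it equals $-5$. The reflection functors are derived equivalences, and they send $(a,b)$ to $(3a-b,a)$ and $(b,3b-a)$. Note that $a\neq b$ and $b(3a-b)=a^2+5$. If $a<b$, the first reflection therefore lowers $a+b$ unless $b^2\leq a^2+5$, which forces $(a,b)=(2,3)$. The case $a>b$ is symmetric, and the second reflection sends $(3,2)$ to $(2,3)$. So we may assume that $(a,b)=(2,3)$. Being indecomposable, $R$ has no subrepresentation of dimension $(1,0)$, and none of dimension $(2,b')$ with $b'\leq 2$. The only other destabilizing dimension is $(1,1)$. It is excluded by \eqref{nosub}, since $\chi((1,2),(1,1))=0$.
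\end{proof}

For $g=8$ we need the following facts on the Kuznetsov component $\cA$ of a cubic threefold. Let $\sS$ be its Serre functor.
\begin{itemize}
\item One has $\sS^3\cong[5]$. The numerical Grothendieck group is $\ZZ^2$, with $-\chi(x,x)=x_1^2+x_1x_2+x_2^2$ (\cite{Kuz04,Kuz09}).
\item There is a Bridgeland stability condition on $\cA$ whose central charge $\zeta$ embeds $\ZZ^2$ as a lattice in $\CC$ (\cite{BLMS23}). Its $\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$-orbit is preserved by $\sS$, and every object $T$ with $\ext^1(T,T)=2$ is stable (\cite[Section 5]{PY22}).
\item The six classes with $\chi(x,x)=-3$ are permuted transitively by $\sS$. For each of them, the moduli space of stable objects is the smooth irreducible fourfold $\widetilde\Theta$ (\cite[Sections 7 and 8]{BBF24}). It is fine, since the class is primitive and $\chi$ is unimodular.
\end{itemize}

\begin{lemma}\label{cubic}
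Let $g=8$ and $[C]\in\bH_4$. Then $F=F_C$ is a Bridgeland stable object of $\cA$ with $\chi(F,F)=-3$.
\end{lemma}
\begin{proof}
The value of $\chi(F,F)$ is given by \eqref{chiF}. Choose the stability condition in its orbit so that $|\zeta(x)|^2=-\chi(x,x)$. Then $\sS$ acts by a rotation, and it raises every phase $\phi$ by $5/3$. Let $A$ and $A'$ be semistable, and put $t=\phi(A)-\phi(A')$. Invariance of $\chi$ under this rotation and Serre duality give
\[
\chi(A',A)=\tfrac{2}{\sqrt3}\,|\zeta(A)|\,|\zeta(A')|\sin\pi\left(t-\tfrac13\right).
\]
If $0<t\leq1$, comparing phases shows that $\Ext^i(A',A)=0$ for $|i|\geq2$. Hence
\begin{equation}\label{homlow}
\hom(A',A)\geq\chi(A',A)+\ext^1(A',A),
\end{equation}
which is positive for $\frac13<t\leq1$.

Let $A^+\lr F$ and $F\lr A^-$ be the first and last Harder--Narasimhan factors, of phases $\phi^+$ and $\phi^-$. If $\phi(A)\geq\phi^+-1$, then $\Hom(A,A^+)\lr\Hom(A,F)$ is injective, and the dual statement holds for $A^-$. So, for $A$ semistable,
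\begin{equation}\label{test}
\begin{split}
\Hom(A,F)\neq0&\quad\text{if }\ \tfrac13<\phi^+-\phi(A)\leq1,\\
\Hom(F,A)\neq0&\quad\text{if }\ \tfrac13<\phi(A)-\phi^-\leq1.
\end{split}
\end{equation}

Take a smooth conic $Q$ disjoint from $C$, and let $T=I_Q=F_Q\in\cA$. Since $\ext^1(T,T)=2$, it is stable, and we may assume that $\phi(T)=0$. By Serre duality,
\[
\Ext^i(T,F)=\Ext^i(T,I_C)=\rH^{2-i}(\cO_Q(-H))^*,\qquad\Ext^i(I_C,T)=\rH^{2-i}(\cO_C(-H))^*,
\]
and both groups vanish for $i\neq1$. With \eqref{rho} and \eqref{FC}, this gives $\Ext^i(F,T)=0$ for $i\neq0,1$. Thus, for every $m\geq0$:
\begin{itemize}
\item the objects $T[m]$ and $\sS^{-1}T[m+2]$, of phases $m$ and $m+\frac13$, have no non-zero map to $F$;
\item the objects $T[-m-1]$ and $\sS T[-m-2]$, of phases $-m-1$ and $-m-\frac13$, receive no non-zero map from $F$.
\end{itemize}
By \eqref{test}, $\phi^+\leq\frac13$ and $\phi^-\geq-\frac23$.

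Suppose that $F$ is not semistable. Since $\phi^+-\phi^-\leq1$, the map $\Hom(A^-,A^+)\lr\Hom(F,F)=\CC$ is injective. Its image consists of nilpotent elements, so $\Hom(A^-,A^+)=0$. By \eqref{homlow}, $\phi^+-\phi^-\leq\frac13$. The charges of the Harder--Narasimhan factors have length at least $1$, make angles at most $\pi/3$ with each other, and have a sum of length $\sqrt3$. So there are exactly two factors, and $\phi^+-\phi^-=\frac13$. Now \eqref{homlow} gives $\Ext^1(A^-,A^+)=0$, so $F$ splits, a contradiction. Hence $F$ is semistable, and it is stable because its class is primitive.
\end{proof}

\subsection{The Hilbert scheme as a relative Grassmannian}

\begin{proposition}\label{evenmain}
The scheme $\bH_n$ is the blow-up of $\bN$ along a subscheme $\Sigma\cong\bH_1$. If $g=12$, then $\bH_3\cong\PP^3$ and $\bH_4\cong\Gr(2,4)$.
\end{proposition}
\begin{proof}
Put $T=\bN$ if $d=n$, and let $T$ be a point if $g=12$ and $d\in\{3,4\}$. The extensions \eqref{FC} form a family over $\bH_d$, namely the projection of the universal ideal sheaf to $\cA$. By Lemmas~\ref{hered} and~\ref{cubic}, it defines a morphism $f:\bH_d\lr T$.

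The scheme $\bH_d$ is non-empty by Lemma~\ref{exist}, and we claim that each of its components maps onto $T$. Only the case $d=n$ needs proof. If $[C]$ is not in the image of $\bP_n$, then $\hom(E,F_C)=n-2$, and $I_C$ is the cokernel of the evaluation map. So $f$ is injective outside a closed set of dimension at most $n-1$. The claim follows from Lemma~\ref{crit}(1), since $\dim\bN=n$. Consequently, the universal object on $X\times T$ is, after a shift, a flat family $\cF$ of sheaves of the form $F_C$.

By \eqref{rho} and \eqref{FC}, the complex $\mathrm{R}\pi_*(E^*\otimes\cF)$ on $T$ is locally a map $\varphi$ of vector bundles in degrees $0$ and $1$; here $\pi$ is the projection to $T$. Let $\bG\lr T$ be the scheme of subbundles of rank $d-2$ killed by $\varphi$. It represents families of pairs $(t,W)$ with $W\subset\Hom(E,\cF_t)$ of dimension $d-2$. The extensions \eqref{FC} lift $f$ to a morphism $\bH_d\lr\bG$. Conversely, the universal map $E\boxtimes\cW\lr\cF$ on $X\times\bG$ is injective on each fiber by Lemma~\ref{delta}(2). Its cokernel is a flat family of ideal sheaves, which defines $\bG\lr\bH_d$. Since $\Ext^\bullet(\cF_t,E)=0$, the resulting extension is the universal one. So the two morphisms are mutually inverse.

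For $g=12$ and $d\in\{3,4\}$ we have $\hom(E,F_C)=4$, which gives $\bH_d\cong\Gr(d-2,4)$.

Let $d=n$. By Lemma~\ref{vaneven}, we may locally take
\[
\varphi=(u_1,\dots,u_{n-1}):\cO^{\oplus(n-1)}\lr\cO .
\]
Let $\Sigma=V(u_1,\dots,u_{n-1})\subset\bN$ be the subscheme defined by the zeroth Fitting ideal of $\coker\varphi$. Locally over $\bN$, the scheme $\bG$ is given in $\bN\times\PP^{n-2}$ by the equations $u_it_j=u_jt_i$. In particular, $f^{-1}(\Sigma)$ is a $\PP^{n-2}$-bundle over $\Sigma$.

On the other hand, $f^*\coker\varphi$ is $\coker\rho$ up to a line bundle, and $\rho$ is a square matrix of corank at most one. Hence $f^{-1}(\Sigma)=V(\det\rho)\cong\bP_n$ as schemes. By Proposition~\ref{link}, this is a $\PP^{n-2}$-bundle over $\bH_1$, so $\Sigma$ has pure dimension one. As $n-2\geq2$, each of the two projections contracts the fibers of the other, and $\Sigma\cong\bH_1$ by Lemma~\ref{crit}(3). Finally, $\Sigma$ has codimension $n-1$, so the $u_i$ form a regular sequence. The equations of $\bG$ therefore define the blow-up of $\Sigma$.
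\end{proof}

\section{Geometry of the Hilbert schemes in odd genus}\label{sec:odd}
In this section $g=2s+1$, so that $n=s+1$, and $(s,c,r)$ is $(3,2,5)$ or $(4,1,3)$. We encode a rational curve by a quotient of a fixed bundle on $\Gamma$.

\subsection{Restriction of the bundle $U$ to curves}
By Proposition~\ref{sod} and Serre duality, $\rH^\bullet(U')=\rH^\bullet(U)=0$. Hence $\rH^\bullet(U^*)=\CC^{2r}$ and $v(U|_S)=(r,-c,r)$. Note also that $\delta(U)=1$ and $\delta(U')=-1$.

Since $U$ is exceptional, $U|_S$ is simple and rigid. On a K3 surface of Picard rank one, such a bundle is Gieseker stable \cite[Proposition 3.14]{Muk87}. As $r$ and $c$ are coprime, $U|_S$ is slope stable, and hence so are $U$ and $U'$.

\begin{lemma}\label{vanodd}
If $[C]\in\bH_d$ with $3\leq d\leq n$, then $\rH^0(U|_C)=0$.
\end{lemma}
\begin{proof}
A non-zero section of $U|_C\subset\cO_C^{\oplus2r}$ is a constant vector. This vector defines a non-zero section of $U^*$ vanishing on $C$. By stability, the image of the induced map $U|_S\lr\cO_S$ is the ideal of a finite scheme, of length $\ell\geq d$. The kernel has Mukai vector $(2c,-c,2c+\ell)$. It is semistable, because it has $\delta=0$ and all its subsheaves have $\delta\leq0$. Each of its stable factors has a Mukai vector $(2m,-m,a)$, and \eqref{mukai} gives $a\leq sm$. Summing, we find $\ell\leq c(s-2)=2$, a contradiction.
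\end{proof}

\subsection{Rational curves via quotients on $\Gamma$}
Let $\Phi^*$ and $\Phi^!$ be the left and right adjoints of $\Phi$. For a sheaf $G$ on $X$, the groups $\Ext^i(G,E_y)$ and $\Ext^i(E_y,G)$ vanish for $i<0$. A complex on $\Gamma$ is the sum of its shifted cohomology sheaves, so it follows that
\begin{equation}\label{ampl}
\cH^{>0}(\Phi^*G)=0,\qquad\cH^{<-1}(\Phi^!G)=0,\qquad\cH^{-1}(\Phi^!G)\text{ is locally free}.
\end{equation}

\begin{lemma}[cf.~\cite{BF13,BF14}]\label{V}
The object $\cV=\Phi^*U'$ is a vector bundle, of rank one if $g=7$ and of rank two if $g=9$. Moreover, $\Phi^!U\cong\cV[1]$, and $\delta(\Phi(T))=-c\rk T$ for all $T\in\Db(\Gamma)$.
\end{lemma}
\begin{proof}
The inverse Serre functor of $\cO_X^\perp$ is $G\mapsto G(1)[-3]$ followed by the left mutation through $\cO_X$. It sends $U'$ to $U[-2]$. Hence $\cO_X^\perp=\langle\Phi(\Db(\Gamma)),U\rangle$, and there is a triangle
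\[
U[-2]\lr U'\lr\Phi(\cV).
\]
Applying $\Phi^!$, which kills $U'$, gives $\Phi^!U\cong\cV[1]$. So $\cV$ is a vector bundle by \eqref{ampl}. Its rank is $\chi(U',E_y)=\chi(E_y,U)$. Since $\chi(U,E_y)=0$, this equals $\chi(E_y|_S,U|_S)=(s+2)r-4sc=2/c$. Finally, $\delta\circ\Phi$ is additive and vanishes on the sheaves $\cO_y$, so it is a multiple of the rank. The triangle gives $\delta(\Phi(\cV))=-2$, which determines the multiple.
\end{proof}

Let $[C]\in\bH_d$ with $3\leq d\leq n$. We have $\Ext^i(I_C,U')\cong\rH^{2-i}(U|_C)^*$, which vanishes for $i\neq1$ by Lemma~\ref{vanodd}. Put $W=\rH^1(U|_C)$ and $k=\dim W=cd-r$. The universal extension
\begin{equation}\label{FCodd}
\ses{U'\otimes W}{F_C}{I_C}
\end{equation}
has $\Ext^\bullet(F_C,U')=0=\rH^\bullet(F_C)$. Hence $F_C=\Phi(T_C)$ with $T_C=\Phi^!I_C$, and
\[
\rk T_C=-\chi(\cO_y,T_C)=-\chi(E_y,I_C)=d-s.
\]
By adjunction, the first map in \eqref{FCodd} corresponds to a map $q_C:\cV\otimes W\lr T_C$. All of this works in families, and the family of ideal sheaves is recovered from the family of maps $q_C$ as a cone. This is how we verify the hypothesis of Lemma~\ref{crit}(2) below.

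\begin{lemma}\label{quot}
Let $d\in\{s,n\}$. Then $T_C$ is a sheaf and $q_C$ is surjective. If $d=n$, then no non-zero $w\in W$ maps $\cV$ into the torsion subsheaf of $T_C$.
\end{lemma}
\begin{proof}
Note that $k=1$ if $d=s$, and $k\geq2$ if $d=n$. We first prove the following claim.

\emph{If $F$ is an extension of $I_C$ by $U'^{\oplus m}$ with $m\geq1$ and $\Hom(F,U')=0$, then every subsheaf of $F$ has $\delta\leq0$.}

Suppose that $F'\subset F$ is saturated with $\delta(F')>0$. Non-zero subsheaves of $U'^{\oplus m}$ have $\delta\leq-1$, and subsheaves of $I_C$ have $\delta\leq1$. So $F'\cap U'^{\oplus m}=0$, and $F'\lr I_C$ is an isomorphism in codimension one. Then $U'^{\oplus m}\lr F/F'$ is an isomorphism in codimension one from a bundle to a torsion-free sheaf. It is therefore an isomorphism, contrary to $\Hom(F,U')=0$. This proves the claim.

We have $T_C=\Phi^*F_C=\Phi^!F_C$. By \eqref{ampl}, $T_C=T^0\oplus T^{-1}[1]$ for a sheaf $T^0$ and a bundle $T^{-1}$. The summand $\Phi(T^{-1}[1])$ of $F_C$ has $\delta=c\rk T^{-1}$, so $T^{-1}=0$ by the claim.

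If $q_C$ is not surjective, then some non-zero map $T_C\lr\cO_y$ kills its image. This gives a non-zero map $I_C\lr E_y$, contrary to $\rH^0(E_y)=0$.

Let $d=n$, and let $\tau\subset T_C$ be the torsion subsheaf, which is a direct summand. If $w\neq0$ maps $\cV$ into $\tau$, then $U'\otimes w\subset\Phi(\tau)$. The subsheaf $\Phi(\tau)/(U'\otimes w)$ of $F_C/(U'\otimes w)$ has $\delta=1$, which contradicts the claim for $m=k-1$.
\end{proof}

\begin{proposition}\label{quotiso}
The scheme $\bH_s$ is isomorphic to $\Quot^{c+1}_\Gamma(\cV)$. That is, $\bH_4\cong\Quot^2_\Gamma(\cV)$ if $g=9$, and $\bH_3\cong\Sym^3\Gamma$ if $g=7$, as in \cite{BF14}.
\end{proposition}
\begin{proof}
Here $W=\CC$ and $T_C$ is torsion, of length $\frac12\rk F_C=c+1$. So the maps $q_C$ define a morphism $\bH_s\lr\Quot^{c+1}_\Gamma(\cV)$. The target is smooth and irreducible of dimension $(c+1)\rk\cV=s$. Now apply Lemmas~\ref{exist} and~\ref{crit}(2).
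\end{proof}

\subsection{The variety $\bN$}
From now on $d=n$. Then $k=3$ if $g=7$ and $k=2$ if $g=9$, so $\cV\otimes W$ has rank $s$. The sheaf $T_C$ has rank one. By \eqref{FCodd},
\[
1-n=\chi(I_C,I_C)=\chi(T_C,T_C)-k\,\chi(\cV,T_C)+k^2 .
\]
Thus $\chi(\cV,T_C)=2$ if $g=7$, and $\chi(\cV,T_C)=3$ if $g=9$. In particular, $e=\deg T_C$ does not depend on $C$. Let $\bN$ be the scheme of pairs $(M,W)$, where $M\in\Pic^e(\Gamma)$ and $W\subset\Hom(\cV,M)$ has dimension $k$. It is constructed as in \cite[Chapter IV]{ACGH85}.

\begin{lemma}\label{N}
The scheme $\bN$ is isomorphic to $\Sym^4\Gamma$ if $g=7$, and is a $\PP^2$-bundle over $\Pic^e(\Gamma)$ if $g=9$. For a line bundle $M'$ on $\Gamma$, we have $\hom(\cV,M')\leq k$ if $\deg M'=e-1$, and $\hom(\cV,M')<k$ if $\deg M'\leq e-2$.
\end{lemma}
\begin{proof}
\textbf{Case 1.} $g=7$. Then $\bN=G^2_8(\Gamma)$. Since $\Gamma$ has no $g^1_4$, it has no $g^3_8$, and $G^2_8\cong W^2_8\cong W^0_4\cong\Sym^4\Gamma$. It remains to exclude a $g^2_6$. No smooth plane curve has genus $7$, so a $g^2_6$ is not very ample. Subtracting a suitable divisor of degree two would then give a $g^1_4$.

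\textbf{Case 2.} $g=9$. We first consider twisted cubics $[C]\in\bH_3$. For them $\rH^1(U|_C)=0$, so $I_C=\Phi(T_C)$, where $T_C$ is simple of rank $-1$. By \eqref{ampl}, $T_C=A[1]$ for a line bundle $A$. Lemma~\ref{V} gives $\Ext^i(A,\cV)=\Ext^i(I_C,U)$. Hence
\[
\chi(A,\cV)=\chi(U'|_C)=-3\quad\text{and}\quad\Hom(A,\cV)=\rH^0(U)=0.
\]
By Lemma~\ref{crit}(2), $C\mapsto A$ is an isomorphism from $\bH_3$ onto a component of $\Pic(\Gamma)$, in agreement with \cite[Theorem 9.4]{KP23}. So every line bundle $A$ with $\chi(A,\cV)=-3$ occurs.

Let $\cV'$ be a twist of $\cV$ by a line bundle. We have shown that $h^0(\cV')=0$ if $\chi(\cV')=-3$. Suppose that $\chi(\cV')=-1$, so that $\deg\cV'=3$. Any two sections are then dependent at some point, while no non-zero section has a zero. Hence $h^0(\cV')\leq1$. Since $\cV^*$ is also a twist of $\cV$, Serre duality gives $h^0(\cV')\leq2$ if $\chi(\cV')=1$, and $h^0(\cV')=3$ if $\chi(\cV')=3$. All the assertions follow.
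\end{proof}

\begin{proposition}\label{oddmain}
The scheme $\bH_n$ is the blow-up of $\bN$ along a subscheme $\Sigma\cong\bH_1\times\Gamma$.
\end{proposition}
\begin{proof}
Let $Z\subset\Gamma\times\bN$ be the zero scheme of the universal map $\cV\boxtimes\cW\lr\cM$. By Lemma~\ref{N}, its fibers over $\bN$ have length at most one. So $Z$ maps isomorphically onto a closed subscheme $\Sigma\subset\bN$. Near a point of $Z$, one of its $s$ equations, say $z$, is a relative coordinate of $\Gamma\times\bN$ over $\bN$. Thus $\Sigma$ is locally defined by $s-1$ equations.

\smallskip\noindent
\textbf{Step 1.} \emph{A morphism to $\bN$.} By Lemma~\ref{quot}, there is an exact sequence
\[
\ses{\cK}{\cV\boxtimes\cW}{\cT}
\]
on $\Gamma\times\bH_n$, with $\cT$ flat over $\bH_n$ and $\cK$ locally free of rank $s-1$. The maximal minors of the first map define a map $\cV\boxtimes\cW\lr\det\cT$. Over $[C]$ it is the composite
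\[
\cV\otimes W\lr T_C/\tau\hookrightarrow\det T_C,
\]
where $\tau$ is the torsion of $T_C$. By Lemma~\ref{quot}, $W$ embeds in $\Hom(\cV,T_C/\tau)$. So we obtain a morphism $f:\bH_n\lr\bN$, and $\tau$ has length at most one by Lemma~\ref{N}.

\smallskip\noindent
\textbf{Step 2.} \emph{The preimage of $\Sigma$.} The scheme $f^{-1}(\Sigma)$ is isomorphic to the pull-back of $Z$, which is defined by the first Fitting ideal of $\cT$. The functor $\Phi^!$ has kernel $\{E_y^*\}\otimes\omega_\Gamma[1]$, so $\cT\cong\coker\rho\otimes\omega_\Gamma$. Hence this Fitting ideal is generated by the maximal minors of $\rho$. The fibers of $\cT$ have dimension at most two, so the kernels of $\rho$ have dimension at most one. It follows that
\[
f^{-1}(\Sigma)\cong\bP_n
\]
as schemes. Locally, the Fitting ideal is generated by two elements, one of which is a relative coordinate. Thus $f^{-1}(\Sigma)\subset\bH_n$ is locally defined by one equation.

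By Proposition~\ref{link} and Lemma~\ref{crit}(1), the complement of $f^{-1}(\Sigma)$ is dense in $\bH_n$. On it $\cT=\det\cT$, so it maps isomorphically onto $\bN\setminus\Sigma$ by Lemma~\ref{crit}(2). Therefore $\bH_n$ is irreducible of dimension $n$ and generically reduced. By Lemma~\ref{crit}(1) it is integral, and $f^{-1}(\Sigma)$ is a Cartier divisor.

\smallskip\noindent
\textbf{Step 3.} \emph{The blow-up.} By Step 2, $f$ lifts to a morphism $\tilde f:\bH_n\lr\widetilde\bN=\mathrm{Bl}_\Sigma\bN$. Let $\widetilde\cT$ be the image of $\cV\boxtimes\cW\lr\cM$ on $\Gamma\times\widetilde\bN$. Near the preimage of $Z$ it is isomorphic to the ideal $(z,u)$, where $u$ is an equation of the exceptional divisor. The Koszul presentation $\cO\lr\cO^{\oplus2}$ of this ideal stays injective on each fiber over $\widetilde\bN$. So $\widetilde\cT$ is flat over $\widetilde\bN$.

Now $\cT$ and the pull-back of $\widetilde\cT$ are flat families of quotients of $\cV\boxtimes\cW$ over the integral scheme $\bH_n$. They agree over a dense open set, hence everywhere. By Lemma~\ref{crit}(2), $\tilde f$ is an isomorphism.

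\smallskip\noindent
\textbf{Step 4.} \emph{The center.} Consider the fiber $\PP^{s-2}$ of $\bP_n\lr\bH_1\times\Gamma$ over a point $([L],y)$. Along it, $M=\det T_C$ is constant, since $\Pic^e(\Gamma)$ contains no rational curves. Also $W\subset\Hom(\cV,M(-y))$, and equality holds by Lemma~\ref{N}. So $f$ contracts this fiber, and $\dim\Sigma\leq2=n-(s-1)$. The $s-1$ local equations of $\Sigma$ therefore form a regular sequence, and the exceptional divisor $\bP_n$ is a $\PP^{s-2}$-bundle over $\Sigma$. Its fibers contain those of $\bP_n\lr\bH_1\times\Gamma$, so they coincide with them. By Lemma~\ref{crit}(3), $\Sigma\cong\bH_1\times\Gamma$.
\end{proof}

\section{Smoothness and irreducibility of the Hilbert schemes}\label{sec:sm}
In this section, $g\geq 7$ is arbitrary again. We determine the singularities of $\bH_n$ and find a second component of $\bH_d$ for $d>n$.

\subsection{Singularities in degree $n$}

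\begin{proposition}\label{sing}
The variety $\bH_n$ is normal. It is smooth if and only if $\bH_1$ is smooth, that is, if and only if no line in $X$ has normal bundle $\cO(1)\oplus\cO(-2)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{lines} and Lemma~\ref{crit}(1), $\bH_1$ is a local complete intersection curve of embedding dimension at most two. So it is analytically locally a plane curve $h(u,v)=0$. It is singular exactly at the lines with $h^0(N_{L/X})=2$.

In suitable analytic coordinates on $\bN$, the center $\Sigma$ is given by
\[
x_1=\dots=x_m=h(u,v)=0,
\]
where $m\geq1$. The chart of the blow-up on which $h$ generates the exceptional ideal is smooth. Each of the other charts is the product of a smooth space with the hypersurface $x_it=h(u,v)$. This hypersurface is normal, and it is smooth if and only if the curve $h=0$ is smooth.
\end{proof}

\begin{example}\label{MU}
For the Mukai--Umemura threefold, $\bH_1$ is a double conic (see \cite[Section 5]{KPS18}), so we may take $h=u^2$. Hence $\bH_6$ has transversal $A_1$-singularities along a fourfold, although $\bH_2,\dots,\bH_5$ are smooth.
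\end{example}

\subsection{Reducibility in higher degree}

\begin{proposition}\label{red}
The scheme $\bH_d$ is reducible for every $d>n$.
\end{proposition}
\begin{proof}
We first find a curve $C'$ of degree $d$ with $\chi(\cO_{C'})\leq0$. For $d=n+1$, take $C'=D_\sigma$. For $d>n+1$, take a CM curve $[R]\in\bH_{d-n-1}$ and a point $p\in R$. The sections of $E_y^*$ vanishing at $p$ form a subspace of codimension two. By \eqref{three}, a general such section $\sigma$ does not vanish on any component of $R_{\mathrm{red}}$. Then $C'=R\cup D_\sigma$ has degree $d$ and $\chi(\cO_{C'})=1-\mathrm{length}(R\cap D_\sigma)\leq0$.

Adding isolated points to $C'$ gives a point of $\bH_d$. The subschemes with an isolated point form an open subset of $\bH_d$, namely the image of the quasi-finite locus of the flat universal family. The CM curves also form an open subset, which is non-empty by Lemma~\ref{exist}. These two non-empty open sets are disjoint.
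\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In part (2), the case $d=2$ is Proposition~\ref{lines}, and the case $(g,d)=(10,3)$ is \cite[Theorem 9.11]{KP23}. The case $(9,3)$ was recovered in the proof of Lemma~\ref{N}. The remaining cases are Propositions~\ref{penult}, \ref{evenmain} and~\ref{quotiso}. Part (3) follows from Propositions~\ref{evenmain}, \ref{oddmain} and~\ref{sing}. Part (1) follows from (2), (3) and Proposition~\ref{red}.
\end{proof}

\end{document}
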